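\documentclass[10pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assE}{Assumption E}
\newtheorem*{assP}{Assumption P}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
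\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title{Arbitrary Dynamics in the Periodically Forced Bidomain Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the bidomain equations with FitzHugh--Nagumo or Allen--Cahn nonlinearity, driven by a time periodic current with finitely many fixed spatial profiles. It is proved that, by the choice of the waveforms alone, the period map can be made to approximate any prescribed $d$-dimensional smooth dynamics. For the FitzHugh--Nagumo model this holds for all conductivities and for $d$ up to the order $\eps^{-n}$. For the Allen--Cahn model it holds \emph{if and only if} the system is not of monodomain type and the first $d$ eigenvalues of the bidomain operator have sum less than $d$. If $d=2$ is allowed, an open set of periodic currents produces a hyperbolic strange attractor and no stable periodic solution in an arbitrarily large ball.
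\end{abstract}
\maketitle

\section{Introduction}

The electrical state of a piece of heart tissue $\Omega\subset\IR^n$ is commonly modeled by the bidomain equations
\begin{align}\tag{BDE}\label{BDE}
\left\{\begin{aligned}
\partial_t u+F(u,w)-\nabla\cdot(\sigma_i\nabla u_i)&=I_i,\\
\partial_t u+F(u,w)+\nabla\cdot(\sigma_e\nabla u_e)&=-I_e,\\
\partial_t w+G(u,w)&=0,
\end{aligned}\right.
\end{align}
with $\sigma_i\nabla u_i\cdot\nu=\sigma_e\nabla u_e\cdot\nu=0$ on $\partial\Omega$. The indices $i$ and $e$ refer to the intra- and extracellular media, which have potentials $u_i,u_e$ and conductivities $\sigma_i,\sigma_e$ and receive the currents $I_i,I_e$. The difference $u=u_i-u_e$ is the transmembrane potential and $w$ is a gating variable. If $\sigma_i$ is a constant multiple of $\sigma_e$, the system reduces to a local reaction-diffusion system and is said to be of \emph{monodomain type}.

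Well-posedness of \eqref{BDE} was established by Colli Franzone and Savar\'e \cite{CS} and by Bourgault, Coudi\`ere, and Pierre \cite{BCP}, and in the $L^p$-setting by Giga and Kajiwara \cite{GK} and by Hieber and Pr\"uss \cite{HP}. Mori and Matano \cite{MM} found that the nonlocality of the model can destabilize planar fronts.

For periodic currents, Hieber, Kajiwara, Kress, and Tolksdorf \cite{HKKT} showed that a small current produces a unique strong periodic solution near a stable equilibrium. Giga, Kajiwara, and Kress \cite{GKK} proved existence for currents of any size. This leaves open whether periodic pacing entrains the tissue, that is, whether some periodic solution is stable, and what else can happen. Paced cardiac preparations display subharmonic and chaotic rhythms \cite{GGS,CGJ}, and so do forced relaxation oscillators \cite{Levi}.

We prove that the response can be any smooth dynamics up to an explicit dimension. The domain, the conductivities, the nonlinearity, and the spatial profiles of the current are fixed in advance. Currents of the form $\omega_0(t)+\omega_1(t)x_1+\dots+\omega_n(t)x_n$ suffice. For the Allen--Cahn nonlinearity the result is sharp: the only obstructions are the comparison principle of the monodomain case and the contraction of volumes. In particular, every deviation from the monodomain case, however small, removes the first obstruction entirely.

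The closest results known to us concern other parabolic equations. Pol\'a\v{c}ik \cite{Pol} and Dancer and Pol\'a\v{c}ik \cite{DP} realize arbitrary vector fields, up to small perturbations, by choosing the nonlinearity. Lu, Wang, and Young \cite{LWY} obtain strange attractors by periodically forcing an equation near a Hopf bifurcation. The control theory that goes back to Agrachev and Sarychev \cite{AS} steers a single solution of a polynomial parabolic equation by finitely many forces, see \cite{GHM,Ner,BDP}. We borrow from it the scaling argument in Lemma~\ref{tracking} and the use of Brouwer's theorem in Proposition~\ref{exact}. That large potentials generate multiplication operators is a known device of bilinear control, see \cite{DPU}.

Here one current has to steer all solutions at once. The difficulty is that a current can make two solutions approach each other arbitrarily fast, but can separate them only at a bounded rate. We therefore first shrink a ball of initial data until the equation is almost linear on it. The sign of an integral kernel then allows us to carry out any finite linear operation, at the price of further shrinking. One such operation equalizes the growth rates of $d$ modes. This gives an amplifier which undoes any amount of shrinking. Finally, a rank argument shows that the cubic term generates all polynomials.

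Section~\ref{S2} fixes the setting and Section~\ref{S3} states the results. Section~\ref{S4} replaces currents by piecewise constant reference potentials. The linearized equations are treated in Section~\ref{S5} and the semilinear ones in Section~\ref{S6}. Section~\ref{S7} completes the proofs.

\section{Preliminaries}\label{S2}

Let $\Omega\subset\IR^n$, $n\ge2$, be a bounded domain with smooth boundary. We use a smooth version of the hypothesis of \cite{GK,HKKT}.

\begin{assE}
The matrices $\sigma_i,\sigma_e\in C^\infty(\overline\Omega;\IR^{n\times n})$ are symmetric and positive definite, and $\sigma_i\nu$, $\sigma_e\nu$ are parallel to $\nu$ on $\partial\Omega$.
\end{assE}

Let $A_{i,e}=-\nabla\cdot\sigma_{i,e}\nabla$ with Neumann conditions act on functions of mean zero, and let $P_{av}$ subtract the mean. The bidomain operator on $L^p(\Omega)$ is
\[
A=A_i(A_i+A_e)^{-1}A_eP_{av},\qquad D(A)=\{u\in W^{2,p}(\Omega):\partial_\nu u=0\}.
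\]
If $I_i+I_e$ has mean zero, the first two lines of \eqref{BDE} reduce to $\partial_tu+Au+F(u,w)=I$ with $I=I_i-A_i(A_i+A_e)^{-1}(I_i+I_e)$.

\begin{proposition}[\cite{BCP,GK}]
For $1<p<\infty$, the operator $-A$ generates a bounded analytic semigroup on $L^p(\Omega)$. On $L^2(\Omega)$, $A$ is self-adjoint and $\langle Au,u\rangle$ is comparable to $\|\nabla u\|_{L^2}^2$.
\end{proposition}

Hence $A$ has an orthonormal basis of real eigenfunctions $e_j$ with eigenvalues $0=\lambda_1<\lambda_2\le\dots$, and $\lambda_j\asymp j^{2/n}$ for $j\ge 2$. On functions of mean zero,
\begin{equation}\label{inverse}
A^{-1}=A_i^{-1}+A_e^{-1}.
\end{equation}
By elliptic regularity, $e_j\in C^\infty(\overline\Omega)$, and each $C^k$-norm of $e_j$ grows at most polynomially in $j$. We write $\Pi_N$ for the orthogonal projection onto $Y_N=\operatorname{span}\{e_1,\dots,e_N\}\cong\IR^N$.

Fix $p$ and $\theta$ with $n/p<2\theta<1/3$. As in \cite{HKKT}, the ground space is the real interpolation space
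\[
Y=D_A(\theta,p)=B^{2\theta}_{p,p}(\Omega).
\]
Its elements are real valued, and $Y_\IC$ is its complexification. It is a Banach algebra with $C^1(\overline\Omega)\subset Y\subset C(\overline\Omega)$, in which $C^\infty(\overline\Omega)$ is dense. On $Y$ the semigroup $\e^{-tA}$ is bounded, analytic, and strongly continuous \cite{Lun}. The span of the $e_j$ is therefore dense in $Y$. The domain of the generator in $Y$ contains $C_c^\infty(\Omega)$, because $A$ maps this space into $C^\infty(\overline\Omega)$. Smooth functions lie in $D_A(\theta',p)$ for $\theta+1/3<\theta'<1/2$, so that
\begin{equation}\label{third}
\|\e^{-tA}\varphi-\varphi\|_Y=o(t^{1/3})\quad\text{as }t\to0,\qquad\varphi\in C^\infty(\overline\Omega).
\end{equation}

The evolution equations below live in $Y_\IC$ or $Y_\IC^2$. Apart from the term containing $A$, they are polynomial with coefficients in $L^1(0,T;Y)$. We call the time-$T$ map of such an equation \emph{regular} on a set $\Sigma$ if the mild solutions starting in $\Sigma$ exist and are uniformly bounded on $[0,T]$. By Gronwall's lemma, regularity persists for initial values within a fixed small distance of $\Sigma$ and for $L^1$-small changes of the coefficients. There the solutions are Lipschitz continuous in both data and holomorphic in the initial value. We use these facts without further comment.

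\section{Main results for the two models}\label{S3}

We fix finitely many spatial profiles, subject to the following condition. Assumptions E and P are in force throughout.

\begin{assP}
The profiles $I_1,\dots,I_{n_0}$ lie in $C^\infty(\overline\Omega)$, and the monomials of odd degree in them span a dense subspace of $Y$.
\end{assP}

A current is \emph{admissible} if $I(t,x)=\sum_k\omega_k(t)I_k(x)$ with smooth real functions $\omega_k$ of a common period $T>0$.

\begin{remark}
The profiles $1,x_1,\dots,x_n$ satisfy Assumption P. So does a basis of the polynomials of degree at most two with mean zero. Indeed, $\mathbf I=(I_k)_k$ is then an embedding of $\overline\Omega$. Testing with $\ell^2$ minus its mean, where $\ell\neq0$ is affine and vanishes at $x$ and $y$, shows that $\mathbf I(x)\ne-\mathbf I(y)$ for all $x,y$. Thus every smooth function is an odd smooth function of $\mathbf I$, and the Weierstrass theorem applies. These currents can be supplied through the extracellular medium alone, with $I_i=0$ and $I_e=-(A_i+A_e)A_i^{-1}I$.
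\end{remark}

We consider the following two models from \cite{HKKT}. With $0<a<1$ and $b,c,\eps>0$, the FitzHugh--Nagumo model is
\begin{equation}\tag{FHN}\label{FHN}
\partial_tu+\eps Au=I-\tfrac1\eps\big(f(u)+w\big),\qquad\partial_tw=cu-bw,
\end{equation}
where $f(u)=u(u-a)(u-1)$. Its phase space is $X=Y\times Y$ with the maximum norm, and we put $\pi(u,w)=\Pi_dw$. The Allen--Cahn model is
\begin{equation}\tag{AC}\label{AC}
\partial_tu+Au=I+u-u^3,
\end{equation}
with $X=Y$ and $\pi u=\Pi_du$. In both cases $\IB_R$ is the closed ball of radius $R$ about $0$ in $X$. The \emph{period map} $\cP$ sends the state at time $0$ to the state at time $T$. Its periodic points give strong periodic solutions, by the periodic Da Prato--Grisvard theorem of \cite[Section 4]{HKKT}.

\begin{definition}\label{def}
The model is \emph{$d$-universal} if there is $\rho>0$ with the following property. For every smooth $h:\IR^d\to\{|x|<\rho\}\subset\IR^d$ there is a smooth $\gamma:\IR^d\to X$ with $\pi\circ\gamma=\Id$ such that, for all $R,\delta>0$ and $r\in\mathbb N$, some admissible current has a period map which is regular on $\IB_R$ and satisfies
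\[
\|\cP-\gamma\circ h\circ\pi\|_{C^r(\IB_R)}<\delta .
\]
\end{definition}

The size of $\rho$ is immaterial for the dynamics, since every bounded map is conjugate by a dilation to one with values in $\{|x|<\rho\}$.

\subsection{The bidomain FitzHugh--Nagumo model}
Let $\mu=-\min f'=(1-a+a^2)/3$. Denote by $s(\lambda)$ the largest real part of an eigenvalue of
\[
J(\lambda)=\begin{pmatrix}\mu_\lambda&-1/\eps\\ c&-b\end{pmatrix},\qquad\mu_\lambda=\frac\mu\eps-\eps\lambda .
\]

\begin{theorem}\label{TFHN}
If $2s(\lambda_d)>\max\{0,s(0)-b\}$, then \eqref{FHN} is $d$-universal. In particular:
\begin{enumerate}
\item[a)] It is $1$-universal whenever $\eps b<\mu$.
\item[b)] There is $\eps_0=\eps_0(a,b,c)>0$ such that it is $d$-universal whenever $\eps<\eps_0$ and $\eps^2\lambda_d\le\mu/3$.
\end{enumerate}
\end{theorem}

\subsection{The bidomain Allen--Cahn equation}
Here the answer is complete.

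\begin{theorem}\label{TAC}
The equation \eqref{AC} is $d$-universal if and only if $\sigma_i$ is not a constant multiple of $\sigma_e$ and
\[
\lambda_1+\dots+\lambda_d<d.
\]
\end{theorem}

Since $\lambda_1=0$, the inequality always holds for $d=1$.

\subsection{Consequences for the long time behavior}
Let $\ID$ be the open unit ball of $\IR^d$.

\begin{theorem}\label{Tdyn}
Let the model be $d$-universal and let $g:\overline\ID\to\ID$ be a smooth embedding. Let $r\ge1$, $\delta>0$, and let $R$ be sufficiently large. Then there are an admissible current, a $C^r$-embedding $\iota:\overline\ID\to\IB_R$, and a map $\tilde g:\overline\ID\to\ID$ with $\|\tilde g-g\|_{C^r}<\delta$ such that
\[
\cP(\IB_R)\subset\IB_R\qquad\text{and}\qquad\cP\circ\iota=\iota\circ\tilde g .
\]
For every $U\in\IB_R$ there are $k_0\in\mathbb N$ and $x\in\ID$ with $\|\cP^{k_0+k}(U)-\iota(\tilde g^k(x))\|\le2^{-k}$ for all $k\ge0$. The same conclusions hold for all currents of the same period that are sufficiently close in $L^1(0,T;Y)$.
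\end{theorem}

\begin{corollary}\label{Cor}
\begin{enumerate}
\item[a)] Let the model be $1$-universal and let $k_1,\dots,k_l\in\mathbb N$. For some admissible current, $\cP$ has distinct asymptotically stable cycles of lengths $k_1,\dots,k_l$ and a compact invariant set of positive topological entropy.
\item[b)] Let the model be $2$-universal and let $R$ be large. For some $T$ there is a nonempty open set of $T$-periodic currents, containing admissible ones, for which $\cP$ has a hyperbolic strange attractor in $\IB_R$ and every periodic point of $\cP$ in $\IB_R$ is linearly unstable.
\end{enumerate}
\end{corollary}

By contrast, \eqref{AC} of monodomain type always has a stable $T$-periodic solution, see Dancer and Hess \cite{DH}. Our construction gives no bound on the amplitude or the period of the current, and we do not claim that the condition in Theorem~\ref{TFHN} is necessary.

\section{Reduction to piecewise constant reference potentials}\label{S4}

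We regard \eqref{AC} as the first equation of \eqref{FHN} with $\eps=1$, $f(u)=u^3-u$, and no gating variable. Consider a reference solution with potential $v(t)$. The difference $(z,y)$ between another solution with the same current and the reference solution satisfies
\begin{equation}\label{dev}
z'+\eps Az=-\tfrac1\eps\big(f(v+z)-f(v)+y\big),\qquad y'=cz-by,
\end{equation}
where $y$ is absent for \eqref{AC}. The coefficients, as elements of $L^1(0,T;Y)$, depend continuously on $v\in L^2(0,T;Y)$. We first show that $v$ can essentially be prescribed.

\begin{lemma}\label{tracking}
Let $v:[0,T]\to Y$ be a step function with last value $v(T)$ and let $\delta>0$. There is an admissible current of period $T$ such that the solution starting at $0$ has a potential $\bar u$ with $\|\bar u-v\|_{L^2(0,T;Y)}+\|\bar u(T)-v(T)\|<\delta$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of those $\varphi\in Y$ with the following property. For every state $(u_0,w_0)$ and every $\eta>0$ there are $\tau<\eta$ and $\omega_k\in C_c^\infty(0,\tau)$ such that the solution ends within $\eta$ of $(u_0+\varphi,w_0)$ and $\|u\|_{L^2(0,\tau;Y)}<\eta$. The set $Z$ is closed. It is closed under addition, as one sees by choosing the second control first and using continuous dependence. Currents $\tau^{-1}\chi(t/\tau)I_k$ show that $\IR I_k\subset Z$.

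Let $\varphi$ be smooth with $\IR\varphi\subset Z$. Solve the equation with $I=0$ on $[0,\tau]$ from $(u_0+\tau^{-1/3}\varphi,w_0)$, and write $u(t)=\tau^{-1/3}\e^{-t\eps A}\varphi+\tilde u(t)$. As long as $\tilde u$ and $w$ stay in a fixed ball,
\[
f(u)+w=\tau^{-1}(\e^{-t\eps A}\varphi)^3+O(\tau^{-2/3}).
\]
Duhamel's formula shows that they do stay in a fixed ball for small $\tau$, and that $\tilde u(\tau)\to u_0-\varphi^3/\eps$ and $w(\tau)\to w_0$. Moreover, $\|u\|_{L^2(0,\tau;Y)}=O(\tau^{1/6})$. By \eqref{third}, $u(\tau)-\tau^{-1/3}\varphi\to u_0-\varphi^3/\eps$. Since $\pm\tau^{-1/3}\varphi\in Z$, it follows that $-\varphi^3/\eps\in Z$.

Thus the vector space of smooth $\varphi$ with $\IR\varphi\subset Z$ is closed under taking cubes and, by polarization, under triple products. Assumption P gives $Z=Y$.

Now divide $[0,T]$ into $O(1/\eta)$ intervals of length at most $\eta$ on which $v$ is constant. At the start of each, bring $\bar u$ within $\eta$ of $v$, in a time less than $\eta^2$ and less than the length of the interval, with $L^2$-norm less than $\eta$. Use no current on the rest of the interval. As long as the $L^2$-norm of $\bar u$ is at most $\|v\|_{L^2}+1$, the gating variable is bounded independently of $\eta$. Hence $\bar u-v=o(1)$ uniformly on the unforced parts as $\eta\to0$. The forced parts contribute $O(\eta)$ to $\|\bar u-v\|^2_{L^2}$. For small $\eta$ the construction thus reaches $T$ and gives the claim.
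\end{proof}

For constant $v\in Y$ and $t>0$ we define a map $\Phi^v_t$ on an open subset of $Y_\IC$. For \eqref{AC} it is the time-$t$ map of \eqref{dev}. For \eqref{FHN} it sends $\xi$ to $y(t)$, where $(z,y)$ solves \eqref{dev} with initial value $(0,\xi)$. Let $\cG$ be the set of finite compositions of these maps, including the identity. All of them fix $0$. A composition is called regular on $\Sigma$ if each factor is regular on the image of $\Sigma$ under the preceding ones.

For bounded $\Sigma\subset Y_\IC$, let $\cR(\Sigma)$ be the set of uniform limits on $\Sigma$ of elements of $\cG$ that are regular on $\Sigma$.

\begin{lemma}\label{clamp}
The following limits hold uniformly on bounded sets as the real constant $M$ tends to $\pm\infty$, and the maps are eventually regular on any such set.
\begin{enumerate}
\item[a)] For \eqref{AC}, $\e^{3M^2-1}\Phi_1^M\to\e^{-A}$.
\item[b)] For \eqref{FHN}, $t>0$, and $\varphi\in Y$, the time-$t$ map of \eqref{dev} with $v=M+\varphi$ tends to $(z,y)\mapsto(0,\e^{-bt}y)$.
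\end{enumerate}
\end{lemma}

\begin{proof}
a) With $k=3M^2-1$, the function $\zeta=\e^{kt}z$ solves $\zeta'+A\zeta=-3M\e^{-kt}\zeta^2-\e^{-2kt}\zeta^3$. The coefficients tend to zero in $L^1(0,1)$.

b) Let $k=3M^2/\eps$. While $(z,y)$ stays in a fixed ball, $\|z'+\eps Az+kz\|\le C|M|\|z\|+C$. For large $|M|$, Gronwall's lemma gives
\[
\|z(\tau)\|\le C_0\e^{-k\tau/2}\|z(0)\|+CM^{-2},\qquad\|y(\tau)-\e^{-b\tau}y(0)\|\le CM^{-2},
\]
where $C_0$ is the bound of the semigroup. So a sufficiently large ball is never left.
\end{proof}

\begin{proposition}\label{currents}
Let $\Sigma,\Sigma'\subset Y_\IC$ be bounded, let $F\in\cR(\Sigma)$ have relatively compact range, and let $\xi_0\in Y$. Then the map $u\mapsto\xi_0+F(u)$ on $\Sigma$ for \eqref{AC}, and the map $(u,w)\mapsto(0,\xi_0+F(w))$ on $\Sigma'\times\Sigma$ for \eqref{FHN}, is a uniform limit of regular period maps of admissible currents.
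\end{proposition}

\begin{proof}
For \eqref{AC}, $F$ is a uniform limit of solution maps of \eqref{dev} with step functions $v$. Append a short last step with value $\xi_0$. Its solution map is close to the identity near the relatively compact set $F(\Sigma)$.

For \eqref{FHN}, Lemma~\ref{clamp} shows that short steps with large constant values approximate $(z,y)\mapsto(0,y)$ uniformly on bounded sets. Insert such steps before and after each factor of an element of $\cG$. Then $(z,y)\mapsto(0,F(y))$ is approximated by solution maps of \eqref{dev} with step functions $v$. Append three steps of length $\tau$ with values $M+\varphi$, $-M\e^{-b\tau}$, and $0$. The quantity $c\int_0^T\e^{-b(T-t)}v(t)\,dt$ does not depend on $M$, and we choose $\varphi$ so that it equals $\xi_0$. If first $\tau$ is small and then $M$ is large, the new steps change the solution map arbitrarily little.

In both cases apply Lemma~\ref{tracking}. The solution starting at $0$ ends close to $\xi_0$, respectively $(0,\xi_0)$. The period map is the sum of this end point and the solution map of \eqref{dev} with $\bar u$ in place of $v$.
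\end{proof}

\section{The linearized equations}\label{S5}

In this section and the next we assume the hypothesis of Theorem~\ref{TFHN} for \eqref{FHN}, and the two conditions of Theorem~\ref{TAC} for \eqref{AC}. Consider the semigroups of operators on $Y$
\[
\cL_0=\{P'(0):P\in\cG\},\qquad\cL=\{qS:q>0,\ S\in\cL_0\}.
\]
The closure $\cL^s$ of $\cL$ in the strong operator topology is again a semigroup.

Let $E_t=(\Phi^v_t)'(0)$, where $v$ is the constant at which $f'$ is minimal. For \eqref{AC}, $E_t=\e^{t(1-A)}$. For \eqref{FHN}, $E_t=r_t(A)$, where $r_t(\lambda)$ is the lower right entry of $\e^{tJ(\lambda)}$. The eigenvalues $s_\pm$ of $J(\lambda)$ solve $(s-\mu_\lambda)(s+b)=-c/\eps$, and if they are distinct, then
\begin{equation}\label{rt}
r_t(\lambda)=\frac{(s_+-\mu_\lambda)\e^{ts_+}-(s_--\mu_\lambda)\e^{ts_-}}{s_+-s_-}.
\end{equation}

\subsection{Arbitrary linear operations}

\begin{lemma}\label{mult}
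Let $\mathcal H\subset C^1(\overline\Omega)$ be a compact set of strictly positive functions. There are norm continuous maps $S_j:\mathcal H\to\cL_0$ and numbers $q_j>0$ such that $q_j^{-1}S_j(m)\varphi\to m\varphi$, uniformly for $m\in\mathcal H$ and $\varphi$ in compact subsets of $Y$. In particular, $\cL^s$ contains the multiplication by every smooth $m\ge0$.
\end{lemma}

\begin{proof}
Up to a common factor, $m=\e^{-h}$ with $h\ge1$. The Dyson series shows that $\e^{-\tau(tA+k)}\varphi\to\e^{-\tau k}\varphi$ as $t\to0$, uniformly for $\tau\in[0,1]$ and for $k,\varphi$ in compact subsets of $Y$. For \eqref{AC} take $v=\sqrt{h/(3t)}$. Then $(\Phi_t^v)'(0)=\e^{t-tA-h}$, which proves the claim.

For \eqref{FHN}, let $k\in C^1(\overline\Omega)$ be positive and let $v>(a+1)/3$ solve $f'(v)=\eps k/t$. Duhamel's formula gives $\e^{bt}(\Phi^v_t)'(0)=\Id-t^2B_t$ with
\[
B_t=\frac c\eps\int_0^1(1-\tau)\e^{-\tau(t\eps A+k)}\,d\tau+O(t)
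\]
in the operator norm. Hence $B_t$ is bounded and tends strongly to the multiplication by $\phi(k)=\frac c\eps\int_0^1(1-\tau)\e^{-\tau k}\,d\tau$. The function $\phi$ is a diffeomorphism from $(0,\infty)$ onto $(0,c/(2\eps))$. Fix $l$ so large that $k=\phi^{-1}(h/l)$ is defined for all $m\in\mathcal H$, and put $t^2=l/j$. As $j\to\infty$, $(\Id-t^2B_t)^j-\e^{-lB_t}\to0$ in norm, and $\e^{-lB_t}\to\e^{-h}$ strongly, with the required uniformity.
\end{proof}

Put $B=A$ for \eqref{AC} and $B=\Id-\e^bE_1$ for \eqref{FHN}. The next lemma is what allows us to change signs. For \eqref{AC} it is the only step of the construction that excludes the monodomain case.

\begin{lemma}\label{kernel}
Off the diagonal of $\Omega\times\Omega$, the Schwartz kernel of $B$ is a continuous function $\beta$.
\begin{enumerate}
\item[a)] For \eqref{AC} and every $N$ there are distinct $x_1,\dots,x_N\in\Omega$ with $\beta(x_j,x_k)>0$ for all $j\ne k$.
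\item[b)] For \eqref{FHN}, $B$ is bounded from $L^p(\Omega)$ to $C(\overline\Omega)$. Every point of $\Omega$ has a neighborhood in which $\beta(x,y)>0$ for all $x\ne y$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $\sigma=\sigma_i+\sigma_e$, let $G$ be the Neumann function of $-\nabla\cdot\sigma\nabla$, and let $L=-\nabla\cdot\sigma_i\nabla$. Since $A=(A_i-A_i(A_i+A_e)^{-1}A_i)P_{av}$, we have $\beta=-L_xL_yG$.

Given $x_0\in\Omega$, choose linear coordinates with $\sigma(x_0)=\Id$. Let $\Gamma$ be the fundamental solution of $-\Delta$. By the usual freezing of coefficients, each derivative of order $l\ge1$ of $G$, evaluated at $(x_0+\eta z,x_0+\eta z')$ with $z\ne z'$ and multiplied by $\eta^{n-2+l}$, tends to the same derivative of $\Gamma(z-z')$ as $\eta\to0$.

If $\sigma_i(x_0)$ is not a multiple of $\sigma(x_0)$ for some $x_0$, we obtain
\[
\eta^{n+2}\beta(x_0+\eta z,x_0+\eta z')\to(Q(\partial)\Gamma)(z-z'),\qquad Q(\xi)=-(\sigma_i(x_0)\xi\cdot\xi)^2 .
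\]
Otherwise $\sigma_i=k\sigma$ with a nonconstant function $k$, and we take $x_0$ with $\nabla k(x_0)\neq0$. Then $L=-k\nabla\cdot\sigma\nabla-Z$ with $Z=\sigma\nabla k\cdot\nabla$. Off the diagonal, $\nabla\cdot\sigma\nabla G$ is constant in either variable, so that $\beta=-Z_xZ_yG$. The displayed limit now holds with $\eta^n$ in place of $\eta^{n+2}$ and with $Q(\xi)=(\nabla k(x_0)\cdot\xi)^2$.

As $n\ge2$, the polynomial $|\xi|^2$ is irreducible over $\IR$, and in neither case does it divide $Q$. So $Q(\xi)/|\xi|^2$ is not a polynomial, and $H=Q(\partial)\Gamma$ does not vanish identically on $\IR^n\setminus\{0\}$. There $H$ is even, harmonic, and homogeneous of degree less than $2-n$. Its spherical mean is a radial function with the same properties, hence zero. Therefore $H(z)=H(-z)>0$ for some $z$. The points $x_j=x_0+\eta jz$ with small $\eta$ have the required property.

b) For large $\lambda$, the eigenvalue $s_+$ is analytic in $1/\lambda$, and
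\[
s_+=-b-c\eps^{-2}\lambda^{-1}+O(\lambda^{-2}),\qquad s_-=\mu_\lambda+O(\lambda^{-1}).
\]
By \eqref{rt}, $1-\e^br_1(\lambda)=\sum_{k=1}^lc_k\lambda^{-k}+O(\lambda^{-l-1})$ for every $l$, with $c_1=c/\eps^2>0$. For large $l$, the eigenfunction expansion shows that $B-\sum_{k=1}^lc_k(A^{-1}P_{av})^k$ has a continuous kernel on $\overline\Omega\times\overline\Omega$.

By \eqref{inverse}, the kernel of $A^{-1}P_{av}$ is a sum of two Neumann functions. Put $\Gamma_0=|x-y|^{2-n}$, or $\Gamma_0=1+|\log|x-y||$ if $n=2$. This kernel is $O(\Gamma_0)$, and near the diagonal it is bounded below by a positive multiple of $\Gamma_0$, locally uniformly in $\Omega$. The iterated kernels are continuous off the diagonal and $o(\Gamma_0)$ near it. Both claims follow, since $p>n$.
\end{proof}

\begin{lemma}\label{points}
Let $V\subset Y$ be a finite dimensional subspace, $y_1,\dots,y_l\in\Omega$ distinct points, $\ell_1,\dots,\ell_l\in V'$, and $\delta>0$. There is $S\in\cL$ with $|(S\varphi)(y_j)-\ell_j(\varphi)|\le\delta\|\varphi\|$ for all $j$ and all $\varphi\in V$.
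\end{lemma}

\begin{proof}
A tuple will mean a tuple of distinct points of $\Omega$. Call a matrix $M$ \emph{executable} from a tuple $\bx$ to a tuple $\by$ if, for every finite dimensional $V$ and every $\delta>0$, there is $S\in\cL$ with
\[
|(S\varphi)(\by)-M\varphi(\bx)|\le\delta\|\varphi\|\qquad(\varphi\in V).
\]
It suffices to find $S\in\cL^s$. Products of executable matrices are executable: choose the first operator $S_1$ for $V$, and then the second for $S_1V$. By Lemma~\ref{mult}, nonnegative diagonal matrices are executable from $\bx$ to $\bx$.

\smallskip\noindent\textbf{Step 1.} Let $\beta(x_2,x_1)>0$ and $\alpha>0$. We claim that subtracting $\alpha$ times the first entry from the second is executable from $\bx$ to $\bx$.

Take $\chi_j\in C_c^\infty(\Omega;[0,1])$ with disjoint supports and $\chi_j(x_j)=1$, and put $k=\beta(x_2,x_1)\int\chi_1$. As the support of $\chi_1$ shrinks,
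\begin{equation}\label{bump}
k^{-1}B(\chi_1\varphi)(x_2)\to\varphi(x_1).
\end{equation}

For \eqref{AC} we may assume that $V$ consists of smooth functions, after applying $\e^{-\tau A}\in\cL$ with small $\tau$. Let $m=\chi_1+(tk/\alpha)\chi_2+\sqrt t\sum_{j\ge3}\chi_j$. As $t\to0$, the values of $\e^{-tA}(m\varphi)$ at $x_1$, $x_2$, and $x_j$, $j\ge3$, are
\[
\varphi(x_1)+o(1),\qquad\frac{tk}\alpha\varphi(x_2)-tB(\chi_1\varphi)(x_2)+o(t),\qquad\sqrt t\,\varphi(x_j)+o(\sqrt t).
\]
Divide them by $1$, $tk/\alpha$, and $\sqrt t$, and use \eqref{bump}.

For \eqref{FHN} let $m=\chi_1+(k/\alpha)\chi_2+\sum_{j\ge3}\chi_j$, and apply $\Id-B\in\cL$ to $m\varphi$. Divide the value at $x_2$ by $k/\alpha$. First shrink the supports of $\chi_j$, $j\ge2$, and then that of $\chi_1$. By Lemma~\ref{kernel} b), $B(\chi_j\varphi)\to0$ uniformly as the support of $\chi_j$ shrinks. So \eqref{bump} again gives the claim.

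\smallskip\noindent\textbf{Step 2.} A \emph{chain} of length $k$ is a sequence of distinct points $p_0,\dots,p_k$ with $\beta(p_{j+1},p_j)>0$ for all $j$. Let $\bx$ and $\by$ be disjoint. Suppose that each point of $\bx$ is joined to each point of $\by$ by chains of both even and odd length whose inner points avoid $\bx$ and $\by$. Then every matrix is executable from $\bx$ to $\by$.

To see this, work on the tuple of all points involved and first set the entries outside $\bx$ to zero. Apply Step~1 along a chain of length $k$ and reset its inner entries to zero. This adds to the entry at $p_k$ an arbitrary positive multiple of $(-1)^k$ times the entry at $p_0$, and changes nothing else.

For \eqref{FHN} the hypothesis holds for all disjoint tuples. Indeed, since $n\geq2$, two of the points can be joined by a simple arc that avoids the others. By Lemma~\ref{kernel} b), every sufficiently fine subdivision of the arc is a chain.

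\smallskip\noindent\textbf{Step 3.} For \eqref{AC}, Lemma~\ref{kernel} a) with $2N+1$ points gives two particular $N$-tuples between which every matrix is executable. The same follows for any two $N$-tuples once we show that some invertible matrix is executable between any two of them.

Let $H(x,y)=\sum_j\e^{-\lambda_j}e_j(x)e_j(y)$. Multiplying by narrow bumps of mass one at $\bx$ and applying $\e^{-A}$ executes the matrix $H(\by,\bx)=(H(y_j,x_k))_{j,k}$. The matrix $H(\bx,\bx)$ is positive definite, because the span of the $e_j$ is dense in $C(\overline\Omega)$. Thus $H(\by,\bx)$ is invertible for $\by$ near $\bx$, locally uniformly. Since $n\ge2$, any two $N$-tuples are joined by a path of $N$-tuples. A fine subdivision of this path gives the required matrix.

Finally, choose $\bx$ disjoint from the $y_j$ so that $\varphi\mapsto\varphi(\bx)$ is injective on $V$, and enlarge the two tuples to disjoint tuples of equal length. Each $\ell_j(\varphi)$ is a linear function of $\varphi(\bx)$, so the lemma follows.
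\end{proof}

\begin{proposition}\label{exact}
Let $V\subset Y$ be finite dimensional, $N\in\mathbb N$, and $\cK\subset\Hom(V,Y_N)$ compact.
\begin{enumerate}
\item[a)] For $\delta>0$ there are $q>0$ and a norm continuous map $S:\cK\to\cL_0$ with $\|q^{-1}\Pi_NS(M)|_V-M\|\le\delta$ for all $M\in\cK$.
\item[b)] There are $q,C>0$ such that for each $M\in\cK$ some $S\in\cL_0$ satisfies $\|S\|\le C$ and $\Pi_NS|_V=qM$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) The vectors $\mathbf e(y)=\sum_{j\le N}e_j(y)e_j$ span $Y_N$, even if finitely many $y\in\Omega$ are excluded. For a basis $(M_k)$ of $\Hom(V,Y_N)$ we can therefore write
\[
\pm M_k=\sum_{y\in Z_k^\pm}\ell_y(\cdot)\,\mathbf e(y)
\]
with pairwise disjoint finite sets $Z_k^\pm\subset\Omega$ and $\ell_y\in V'$. Choose $S_0\in\cL$ for these points and functionals by Lemma~\ref{points}. Let $m_k^\pm\geq 0$ be a sum of narrow bumps of mass one at the points of $Z_k^\pm$. Then $\Pi_Nm_k^\pm S_0|_V$ is as close to $\pm M_k$ as we wish.

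Write $M=\sum_k\theta_kM_k$, where $|\theta_k|\le C_1$ on $\cK$, and put
\[
m_M=\eta+\sum_k\big((C_1+\theta_k)m_k^++C_1m_k^-\big).
\]
For small $\eta>0$, the map $\Pi_Nm_MS_0|_V$ is uniformly close to $M$. Now apply Lemma~\ref{mult} to the compact set $\{m_M:M\in\cK\}$.

b) Apply a) with $\delta=1$ on the set of points within distance one of $\cK$. Given $M\in\cK$, the continuous map $M'\mapsto M+M'-q^{-1}\Pi_NS(M')|_V$ preserves the closed unit ball about $M$. By Brouwer's theorem it has a fixed point $M'$. Take $S=S(M')$.
\end{proof}

\subsection{An amplifier}
The factor $q$ above may be extremely small. To make up for it without magnifying relative errors, we need a map that expands $d$ directions by exactly the same factor.

\begin{proposition}\label{amp}
\begin{enumerate}
\item[a)] There are $L_k\in\cL_0$ and $\kappa_k\to\infty$ with $\kappa_k^{-1}L_k\to\Pi_d$ in norm.
\item[b)] There are $P_*\in\cG$, $\kappa>1$, and a projection $\Pi$ such that $\kappa^{-k}P_*'(0)^k\to\Pi$ in norm and $\Pi_d\Pi$ is invertible on $Y_d$.
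\end{enumerate}
\end{proposition}

\begin{proof}
a) For \eqref{AC}, choose $N\ge d$ with $\lambda_{N+1}>2d$. Let $M$ permute $e_1,\dots,e_d$ cyclically and annihilate the other $e_j$. By Proposition~\ref{exact} b) there is $S\in\cL_0$ with $\Pi_NS\Pi_N=qM$. As $t\to\infty$,
\[
E_{t/2}SE_{t/2}=qE_{t/2}ME_{t/2}+O\big(\e^{t(1-\lambda_{N+1}/2)}\big),
\]
and both sides are $O(\e^t)$. Taking the $d$-th power yields
\[
(E_{t/2}SE_{t/2})^d=q^d\e^{t(d-\lambda_1-\dots-\lambda_d)}\Pi_d+o(1).
\]
The coefficient of $\Pi_d$ tends to infinity by hypothesis.

For \eqref{FHN} we have
\[
s(\lambda)+b=\tfrac12(\mu_\lambda+b)+\operatorname{Re}\sqrt{\tfrac14(\mu_\lambda+b)^2-c/\eps}.
\]
So $s$ is decreasing and larger than $-b$ where $\mu_\lambda+b>0$, and $s\le-b$ elsewhere. In particular, $s(\lambda_j)\ge s(\lambda_d)>0$ for $j\le d$. Choose $N\ge d$ with $\mu_{\lambda_{N+1}}+b\le0$.

The operator matrix $J(A)$ is a bounded perturbation of $\operatorname{diag}(-\eps A,0)$, so it generates an analytic semigroup. Its spectrum on $(\ker\Pi_N)^2$ is contained in the union of $\{-b\}$ and the spectra of $J(\lambda_j)$, $j>N$. Hence, for each $\eta>0$,
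\[
\|E_t(\Id-\Pi_N)\|\le C_\eta\e^{(\eta-b)t},\qquad\|E_t\|\le C_\eta\e^{(s(0)+\eta)t}.
\]

We claim that the numbers $\e^{-s(\lambda_j)t}|r_t(\lambda_j)|$, $j\le d$, are bounded away from zero along some sequence $t\to\infty$. For distinct real eigenvalues this holds for all large $t$ by \eqref{rt}, since $s_+\ne\mu_\lambda$. For a double eigenvalue $s$ it follows from $r_t=\e^{st}(1-(s+b)t)$. For nonreal eigenvalues, $\e^{-s(\lambda_j)t}r_t(\lambda_j)$ is periodic and equals $1$ at $t=0$. Dirichlet's theorem on simultaneous approximation then gives a common sequence.

Along this sequence, define $M_te_j=\e^{2s(\lambda_d)t}r_t(\lambda_j)^{-2}e_j$ for $j\le d$ and $M_te_j=0$ otherwise. These maps are bounded. Proposition~\ref{exact} b) provides bounded $S_t\in\cL_0$ with $\Pi_NS_t\Pi_N=qM_t$, where $q$ is independent of $t$. Therefore
\[
E_tS_tE_t=q\e^{2s(\lambda_d)t}\Pi_d+O\big(\e^{(s(0)-b+2\eta)t}\big).
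\]
For small $\eta$, the hypothesis of Theorem~\ref{TFHN} gives the claim.

b) Apply Proposition~\ref{exact} a) with $V=Y_N=Y_d$, $\cK=\{\|M-\Id\|\le1/2\}$, and $\delta=1/8$. Uniformly on $\cK$ and in norm,
\[
T_k(M):=(q\kappa_k^2)^{-1}L_kS(M)L_k\to\widetilde M\Pi_d,\qquad\widetilde M:=q^{-1}\Pi_dS(M)|_{Y_d}.
\]
The spectrum of the limit lies in $\{0\}\cup\{|z-1|\le5/8\}$. For large $k$, let $Q_k(M)$ be the Riesz projection of $T_k(M)$ for the circle $|z-1|=3/4$. It is continuous in $M$ and tends to $\Pi_d$ uniformly. The rest of the spectrum of $T_k(M)$ lies in $\{|z|<1/8\}$.

On the range of $Q_k(M)$, the operator $T_k(M)$ is similar to
\[
\widehat M=(\Pi_dQ_k(M)|_{Y_d})^{-1}\,\Pi_dT_k(M)Q_k(M)|_{Y_d}.
\]
Fix $k$ so large that $\|\widehat M-M\|\le1/4$ on $\cK$ and $\kappa:=q\kappa_k^2>1$. By Brouwer's theorem, $M\mapsto\Id+M-\widehat M$ has a fixed point $M\in\cK$, and there $\widehat M=\Id$. Take $\Pi=Q_k(M)$ and $P_*\in\cG$ with $P_*'(0)=L_kS(M)L_k$.
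\end{proof}

\section{The semilinear equations}\label{S6}

For bounded $\Sigma\subset Y_\IC$, let $\cF(\Sigma)$ be the set of bounded maps $F:\Sigma\to Y_\IC$ such that the uniform distance from $\eta F$ to $\cR(\Sigma)$ is $o(\eta)$ as $\eta\to0+$. These are the maps that can be realized at vanishing amplitude. Put $K=\e^{-A}$ for \eqref{AC} and $K=\Id$ for \eqref{FHN}. In both cases $K$ is injective.

\begin{lemma}\label{rules}
\begin{enumerate}
\item[a)] Let $F\in\cR(\Sigma)$. Then $KF\in\cF(\Sigma)$, and $P\circ F\in\cR(\Sigma)$ for every $P\in\cG$ that is regular on $F(\Sigma)$.
\item[b)] The set $\cF(\Sigma)$ is closed under uniform limits and under composition from the left with elements of $\cL$ and with $\Pi_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second claim in a) follows from continuous dependence. The first then follows from Lemma~\ref{clamp}, with $\eta=\e^{1-3M^2}$ for \eqref{AC} and $\eta=\e^{-bt}$ for \eqref{FHN}.

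In b), closedness under limits and positive multiples is clear. If $F_\eta=\eta F+o(\eta)$ lies in $\cR(\Sigma)$ and $P\in\cG$, then so does $P\circ F_\eta=\eta P'(0)F+o(\eta)$ for small $\eta$. The claim for $\Pi_d$ follows from Proposition~\ref{amp} a).
\end{proof}

The return to a fixed amplitude uses the classical linearization limit of Koenigs and Poincar\'e.

\begin{lemma}\label{koenigs}
There are $r_0>0$ and a holomorphic map $\Lambda:\{\|\xi\|<2r_0\}\to Y_\IC$, real for real $\xi$, with $\Lambda(0)=0$ and $\Lambda'(0)=\Pi$, such that $\Lambda\circ F\in\cR(\Sigma)$ whenever $F\in\cF(\Sigma)$ and $\sup_\Sigma\|F\|\le r_0$.
\end{lemma}

\begin{proof}
Let $L=P_*'(0)$. In the equivalent norm $|\xi|=\sup_{k\geq0}\kappa^{-k}\|L^k\xi\|$ we have $|L|\le\kappa$, and so $|P_*'(\xi)|\le\kappa(1+C|\xi|)$ near $0$. Take $r$ so small that $\prod_{l\ge0}(1+2Cr\kappa^{-l})\le2$. By induction, on the ball $|\xi|\le r\kappa^{-j}$ each $P_*^l$ with $l\le j$ is regular and has Lipschitz constant at most $2\kappa^l$.

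For $|\xi|\le r/2$ and $0\le j\le k$ put $\Lambda_{k,j}(\xi)=P_*^j(\kappa^{-k}L^{k-j}\xi)$. Since $|P_*(\zeta)-L\zeta|\le C|\zeta|^2$, we get $|\Lambda_{k,j+1}-\Lambda_{k,j}|\le C\kappa^{-j}$, and thus $|\Lambda_{k,k}-\Lambda_{k,j}|\le C\kappa^{-j}$. For fixed $j$, $\Lambda_{k,j}(\xi)\to P_*^j(\kappa^{-j}\Pi\xi)$ uniformly as $k\to\infty$. So the uniformly Lipschitz maps $\Lambda_{k,k}$ converge uniformly to a holomorphic map $\Lambda$, and $\Lambda'(0)=\Pi$.

Let $r_0$ be small and let $F$ be as stated. Choose $F_k\in\cR(\Sigma)$ with $\kappa^kF_k\to F$. Then $P_*^k\circ F_k=\Lambda_{k,k}(\kappa^kF_k)$ lies in $\cR(\Sigma)$ and tends to $\Lambda\circ F$.
\end{proof}

\begin{lemma}\label{free}
For every $k\ge1$ there is $P\in\cG$ such that the Taylor coefficients $\Psi_\alpha\in Y$, $1\le|\alpha|\le k$, of $\Psi=P\circ\Lambda|_{Y_d}$ at $0$ are linearly independent.
\end{lemma}

\begin{proof}
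Let $\cJ$ be the algebra of real polynomials on $\IR^d$ without constant term, modulo terms of degree larger than $k$. For a germ $\Psi$ with $\Psi(0)=0$, write $[\Psi]=\sum_{1\le|\alpha|\le k}\Psi_\alpha x^\alpha\in Y\otimes\cJ$ and put
\[
V(\Psi)=\operatorname{span}\{\Psi_\alpha:1\le|\alpha|\le k\},\qquad\cA(\Psi)=\{\ell[\Psi]:\ell\in Y'\}\subset\cJ .
\]
The two spaces have the same dimension, which we call the rank of $\Psi$. Consider the germs $P\circ\Lambda|_{Y_d}$, $P\in\cG$, whose derivative at $0$ is injective; $P=\Id$ gives one. Call such a germ \emph{maximal} if it has the largest rank among them. We show that $\cA(\Psi)=\cJ$ if $\Psi$ is maximal.

\smallskip\noindent\textbf{Step 1.} If $\Psi$ is maximal and $y\in\Omega$, then $([\Psi](y))^2\in\cA(\Psi)$.

For fixed $v\in Y$ and $t\to0$, the operator $(\Phi_t^v)'(0)$ tends strongly to $\Id$. Uniformly for $\xi$ in compact subsets of $Y_\IC$,
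\[
\Phi^v_t(\xi)=(\Phi_t^v)'(0)\xi+t^lN_v(\xi)+o(t^l).
\]
For \eqref{AC}, $l=1$ and $N_v(\xi)=-3v\xi^2-\xi^3$. For \eqref{FHN}, $z(t)=-t\xi/\eps+o(t)$, and two integrations in \eqref{dev} give $l=4$ and $N_v(\xi)=-c(3v-a-1)\xi^2/(12\eps^3)$. By Cauchy's estimates, the expansion carries over to the Taylor coefficients of $\Phi^v_t\circ\Psi$.

Let $\omega\in\cJ'$ annihilate $\cA(\Psi)$, that is, $\omega[\Psi]=0$ in $Y$. The space $V(\Phi_t^v\circ\Psi)$ contains vectors tending to a basis of $V(\Psi)$. It also contains $t^{-l}\omega[\Phi^v_t\circ\Psi]$, which tends to $\omega[N_v\circ\Psi]$. Maximality forces $\omega[N_v\circ\Psi]\in V(\Psi)$.

Subtracting the case $v=0$ gives $v\cdot\omega[\Psi^2]\in V(\Psi)$ for all $v\in Y$. The products of a nonzero continuous function with the elements of $Y$ span an infinite dimensional space. Hence $\omega[\Psi^2]=0$, and evaluation at $y$ proves the claim.

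\smallskip\noindent\textbf{Step 2.} Let $\Psi$ be maximal and let $S\in\cL$ be such that $SK$ is injective on $V(\Psi)$. Then $\cA(SK\Psi)=\cA(\Psi)$. By Lemma~\ref{rules}, $SK\in\cF(\Sigma)$ for every bounded $\Sigma$. So on a small polydisc, $SK\Psi$ is a uniform limit of positive multiples $\Psi^{(j)}$ of maps $P_j\circ\Psi$ with $P_j\in\cG$.

The rank is lower semicontinuous, and injectivity of the derivative is an open condition. Thus $P_j\circ\Psi$ is maximal for large $j$, and $\cA(\Psi^{(j)})\to\cA(\Psi)$ in the Grassmannian of $\cJ$. Passing to the limit in Step~1 yields
\[
([SK\Psi](y))^2\in\cA(\Psi)\qquad(y\in\Omega).
\]
Apply Lemma~\ref{points} to $KV(\Psi)$, with a basis of the dual space and one further arbitrary functional, the latter assigned to the point $y$. For small $\delta$ the operator $SK$ is injective on $V(\Psi)$, and $[SK\Psi](y)$ approximates any prescribed element of $\cA(\Psi)$.

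So $\cA(\Psi)$ is closed under squares and is therefore a subalgebra of $\cJ$. Since $\Psi'(0)$ is injective, it contains each coordinate function up to terms of higher order. Descending induction on the degree gives $\cA(\Psi)=\cJ$.
\end{proof}

\begin{proposition}\label{poly}
Let $Q:Y_d\to Y_d$ be a real polynomial map with $Q(0)=0$. Then $Q\circ\Pi_d\in\cF(\Sigma)$ for every bounded $\Sigma\subset Y_\IC$.
\end{proposition}

\begin{proof}
Since $\Id\in\cR(\Sigma)$, Lemma~\ref{rules} gives $K\Pi_d=\Pi_dK\in\cF(\Sigma)$. Proposition~\ref{exact} b) allows us to undo $K$ on $Y_d$, so $\Pi_d\in\cF(\Sigma)$.

Write $Q(x)=\sum_{1\le|\alpha|\le k}Q_\alpha x^\alpha$ and take $\Psi$ from Lemma~\ref{free}. By Lemmas~\ref{rules} and~\ref{koenigs}, the map $\xi\mapsto K\Psi(\eta\Pi_d\xi)$ lies in $\cF(\Sigma)$ for all small $\eta>0$. The vectors $K\Psi_\alpha$ are linearly independent. On their span $V$ define
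\[
M_\eta K\Psi_\alpha=\eta^{k-|\alpha|}Q_\alpha .
\]
These maps are bounded as $\eta\to0$. Proposition~\ref{exact} b) gives bounded $S_\eta\in\cL_0$ with $\Pi_dS_\eta|_V=qM_\eta$, where $q$ is fixed. By Taylor's formula,
\[
q^{-1}\eta^{-k}\,\Pi_dS_\eta K\Psi(\eta\Pi_d\xi)=Q(\Pi_d\xi)+O(\eta)
\]
uniformly on $\Sigma$. The left-hand side lies in $\cF(\Sigma)$, which is closed.
\end{proof}

\section{Proofs of the main theorems}\label{S7}

\subsection{Universality}
Assume the hypothesis of Theorem~\ref{TFHN} or the two conditions of Theorem~\ref{TAC}. The map $\Lambda_d=\Pi_d\Lambda|_{Y_d}$ is a local diffeomorphism of $\IR^d$ at $0$. Choose $\rho$ so that $\Lambda_d^{-1}$ is defined on $\{|x|<4\rho\}$ and has values of $Y$-norm less than $r_0/2$.

Let $h$ be as in Definition~\ref{def} and put $\xi_0=h(0)$. For $|x|<3\rho$ define
\[
\gamma_0(x)=\xi_0+\Lambda\big(\Lambda_d^{-1}(x-\xi_0)\big).
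\]
Then $\Pi_d\gamma_0(x)=x$. Cutting off $\gamma_0(x)-x$ outside $\{|x|\le2\rho\}$ extends $\gamma_0$ to $\IR^d$ with the same property. Set $\gamma=\gamma_0$ for \eqref{AC} and $\gamma=(0,\gamma_0)$ for \eqref{FHN}.

Given $R$, $\delta$, and $r$, approximate $\Lambda_d^{-1}(h-\xi_0)$ in $C^r$, on a ball containing $\pi(\IB_R)$, by a polynomial $Q$ with $Q(0)=0$. We may arrange that $\xi_0+\Lambda\circ Q\circ\pi$ is within $\delta/2$ of $\gamma_0\circ h\circ\pi$ in $C^r(\IB_R)$.

Let $\Sigma$ be the $\eta$-neighborhood in $Y_\IC$ of the real ball of radius $R$, with $\eta$ so small that $\|Q\circ\Pi_d\|\le r_0$ on $\Sigma$. By Proposition~\ref{poly} and Lemma~\ref{koenigs}, $F=\Lambda\circ Q\circ\Pi_d$ lies in $\cR(\Sigma)$. Its range is relatively compact. Now apply Proposition~\ref{currents} with $\Sigma'=\Sigma$. All maps involved are holomorphic, so Cauchy's estimates turn the uniform convergence into convergence in $C^r(\IB_R)$. Hence the model is $d$-universal.

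\subsection{The FitzHugh--Nagumo model}
It remains to check the two special cases of Theorem~\ref{TFHN}. If $\eps b<\mu$, then $J(0)$ has positive trace. So $s(0)>0$, which gives the hypothesis for $d=1$.

If $\eps$ is small and $\eps^2\lambda\le\mu/3$, then $\mu_\lambda\ge2\mu/(3\eps)$. The eigenvalues of $J(\lambda)$ are then real, and $s(\lambda)+b\ge\mu/(3\eps)$. The characteristic equation gives $\mu_\lambda-3c/\mu\le s(\lambda)\le\mu_\lambda$. Therefore
\[
2s(\lambda_d)\ge\frac{4\mu}{3\eps}-\frac{6c}\mu>\frac\mu\eps\ge s(0)
\]
for $\eps<\eps_0(a,b,c)$. This proves Theorem~\ref{TFHN}.

\subsection{The Allen--Cahn equation}
It remains to show that both conditions of Theorem~\ref{TAC} are necessary. If the equation is $d$-universal, then the matrices $\Pi_d\cP'(0)|_{Y_d}$ are dense in $\IR^{d\times d}$, because $h'(0)$ is arbitrary. Here $\cP'(0)$ is the time-$T$ map of
\[
z'=-Az+(1-3u^2)z,
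\]
where $u$ is the solution starting at $0$.

If $\sigma_i=k\sigma_e$ with a constant $k$, then $A=\frac k{1+k}A_eP_{av}$ is a local Neumann operator. By the maximum principle, $\cP'(0)$ preserves positivity. Since $e_1$ is constant, $\langle\cP'(0)e_1,e_1\rangle\ge0$, which contradicts density.

Next let $\lambda_1+\dots+\lambda_d\ge d$. Consider the $L^2$-volume spanned by $d$ solutions of the linear equation. By the trace formula \cite[Chapter V]{Tem}, its logarithmic derivative is the trace of $-A+1-3u^2$ compressed to their span. This is at most $d-\lambda_1-\dots-\lambda_d\le0$. So $|\det\Pi_d\cP'(0)|_{Y_d}|\le1$, which again contradicts density. This proves Theorem~\ref{TAC}.

\subsection{The invariant disc}
We prove Theorem~\ref{Tdyn} by the usual graph transform \cite{HPS}. After a dilation, let $\ID$ have radius $\rho$. By the disc theorem \cite[Chapter 8]{Hir}, $g$ extends to a diffeomorphism $\hat g$ of $\IR^d$ that is linear outside a compact set. Choose a smooth $h$ that equals $\hat g$ near $\overline\ID$ and maps $\IR^d$ into a compact subset of $\ID$.

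With the corresponding $\gamma$, use the coordinates $x=\pi U$ and $\zeta=U-\gamma(x)\in\ker\pi$. Let $R$ be so large that $\IB_R$ contains the set $\{|x|\le2\rho,\ \|\zeta\|\le1\}$. For any $\eta>0$, universality gives a period map which sends $\IB_R$ into the product of a compact subset of $\ID$ with $\{\|\zeta\|\le1/2\}$, and which on the former set has the form
\begin{equation}\label{normal}
\cP(x,\zeta)=\big(h(x)+R_1(x,\zeta),\,R_2(x,\zeta)\big),\qquad\|(R_1,R_2)\|_{C^{r+1}}<\eta .
\end{equation}
By regularity and Cauchy's estimates, this persists under $L^1$-small changes of the current.

Replace $h$ by $\hat g$, and multiply $R_1,R_2$ by a fixed cutoff function of $x$ that equals one on $\overline\ID$ and is supported in $\{|x|<2\rho\}$. The new map is defined on $\IR^d\times\{\|\zeta\|\le1\}$ and agrees with $\cP$ for $x\in\overline\ID$.

Let $\psi:\IR^d\to\ker\pi$ satisfy $\|\psi\|_{C^{r+1}}\le1$. For small $\eta$, the map $g_\psi=\hat g+R_1(\cdot,\psi)$ is a diffeomorphism, and the derivatives of $g_\psi^{-1}$ up to order $r+1$ are bounded independently of $\psi$ and $\eta$. The image of the graph of $\psi$ is the graph of $R_2(\cdot,\psi)\circ g_\psi^{-1}$. This function has $C^{r+1}$-norm at most $C\eta$, and it depends on $\psi$ with Lipschitz constant $C\eta$ in the supremum norm.

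The iterates of this transformation therefore converge uniformly, and by interpolation in $C^r$, to a function $\psi$ with invariant graph and $\|\psi\|_{C^r}\le C\eta$. Put $\tilde g=g_\psi$ and $\iota=\gamma+\psi$. Then $\cP\circ\iota=\iota\circ\tilde g$ on $\overline\ID$ and $\|\tilde g-g\|_{C^r}\le C\eta$.

For $U\in\IB_R$ let $(x_k,\zeta_k)=\cP^{k+1}(U)$ and $\Delta_k=\|\zeta_k-\psi(x_k)\|$. Then
\[
\Delta_{k+1}+|x_{k+1}-\tilde g(x_k)|\le C\eta\Delta_k .
\]
The Lipschitz constant of $\tilde g^{-1}$ is bounded independently of $\eta$. So $x_k^*=\lim_{j}\tilde g^{-j}(x_{k+j})$ exists, is an orbit of $\tilde g$, and satisfies $|x_k^*-x_k|\le C(C\eta)^k$. For large $k$ it lies in $\ID$. This proves Theorem~\ref{Tdyn}.

\subsection{Subharmonics and chaos}
For Corollary~\ref{Cor} a), choose $h:\IR\to(-\rho,\rho)$ with disjoint cycles of lengths $k_1,\dots,k_l$ near which $h$ is locally constant. We also require $h$ to be affine with slope at least $2$ on each of two disjoint compact intervals $H_0,H_1\subset(-\rho,\rho)$, and $h(H_0)$, $h(H_1)$ to contain $H_0\cup H_1$ in their interiors. Take $\cP$ as in \eqref{normal} with small $\eta$.

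Small balls about the points $\gamma(x)$, with $x$ in one of the cycles, are mapped contractively into each other in cyclic order. This gives the stable cycles. For $(i_k)\in\{0,1\}^{\mathbb Z}$, the right-hand sides of
\[
x_k=(h|_{H_{i_k}})^{-1}\big(x_{k+1}-R_1(x_k,\zeta_k)\big),\qquad\zeta_k=R_2(x_{k-1},\zeta_{k-1})
\]
define a uniform contraction on the sequences with $x_k\in H_{i_k}$ and $\|\zeta_k\|\le1$. Its fixed point is an orbit of $\cP$. The entry $(x_0,\zeta_0)$ depends continuously on $(i_k)$ in the product topology, since in each iterate it involves only finitely many $i_k$. These entries form a compact invariant set that has the one-sided shift on two symbols as a factor. Its entropy is at least $\log2$.

For b), let $g$ be Plykin's embedding of the two-dimensional disc into its interior \cite{Ply}. Its chain recurrent set is hyperbolic and consists of a strange attractor and three sources. The same holds for every $C^1$-close map $\tilde g$, so every periodic point of $\tilde g$ has a multiplier of modulus larger than one. Apply Theorem~\ref{Tdyn}. The invariant disc is normally contracting, so $\iota$ carries the attractor to a hyperbolic attractor of $\cP$. The disc is closed and attracts every orbit in $\IB_R$, so it contains all periodic points of $\cP$ in $\IB_R$. These are therefore linearly unstable. This proves Corollary~\ref{Cor}.

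\end{document}
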